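\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Cs}{\mathcal{C}}

\begin{document}

\title{On Conics at Infinity and Projective Images of \\ Dimensionally Rigid Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Gortler and Theran [Int. Math. Res. Not. 2018:4084--4102] proved that a framework
with a stress matrix of maximum rank has an affine flex only if it is ruled on a quadric.
A framework that is merely dimensionally rigid can have an affine flex without being ruled,
and the question arose whether such a flex can always be removed by a projective
transformation. In this paper, we answer this question in the negative. For every $r \geq 5$,
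we construct a non-ruled framework in $\Rs^r$ each of whose projective images is dimensionally
rigid and has at least $\lfloor (r+1)/6 \rfloor$ independent affine flexes. The smallest of
these frameworks has 12 nodes. We also show that the answer is positive, in every dimension,
when $r$ affinely independent nodes have affinely spanning neighborhoods. In particular, it is
positive in general position.
\end{abstract}

\section{Introduction}

A {\em bar framework} $(G,p)$ in $\Rs^r$, or simply a framework, consists of a simple connected
graph $G=(V,E)$ on $n$ nodes and a point $p^v \in \Rs^r$ for each node $v$. It is
{\em $r$-dimensional} if these points affinely span $\Rs^r$, and it is in {\em general position}
if any $r+1$ or fewer of them are affinely independent.
A framework $(G,q)$, in a space of any dimension, is {\em equivalent} to $(G,p)$ if
\[
\|q^u-q^v\| = \|p^u-p^v\| \quad \text{for each } \{u,v\} \in E,
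\]
and {\em congruent} to $(G,p)$ if this equality holds for all pairs of nodes.
We call $(G,p)$ {\em universally rigid} if all equivalent frameworks are congruent to it.
An $r$-dimensional framework is {\em dimensionally rigid} \cite{alf07} if no equivalent
framework has an affine span of dimension larger than $r$.

Let $(G,p)$ be an $r$-dimensional framework in $\Rs^r$, and let $\Cs(G,p)$ be the space of
symmetric $r \times r$ matrices $\Phi$ such that
\[
(p^u-p^v)^T \Phi\, (p^u-p^v) = 0 \quad \text{for each } \{u,v\} \in E.
\]
A non-zero element of $\Cs(G,p)$ is called a {\em conic at infinity} of $(G,p)$. Such a conic
exists exactly when $(G,p)$ has an {\em affine flex}, i.e., an affine image that is equivalent
but not congruent to it. We say that $(G,p)$ is {\em ruled} if some non-zero polynomial of degree
at most two vanishes on the segment $[p^u,p^v]$ for each $\{u,v\} \in E$.

Let $T$ be a non-singular matrix of order $r+1$ such that, for each node $v$,
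\[
T \left[ \begin{array}{c} p^v \\ 1 \end{array} \right]
 = \lambda_v \left[ \begin{array}{c} \tilde{p}^v \\ 1 \end{array} \right]
 \quad \text{with } \lambda_v \neq 0 .
\]
Then $(G,\tilde{p})$ is called the {\em projective image} of $(G,p)$ under $T$.
Finally, a {\em stress matrix} of $(G,p)$ is a symmetric $n \times n$ matrix $\Omega$ such that
$\Omega_{uv}=0$ for distinct non-adjacent nodes $u$ and $v$, and such that
$\sum_v \Omega_{uv}=0$ and $\sum_v \Omega_{uv}\,p^v = 0$ for each $u$.
Its rank is at most $n-r-1$.

By a theorem of Connelly \cite{con82}, a framework is universally rigid if it has a positive
semidefinite stress matrix of rank $n-r-1$ and no conic at infinity. Alfakih and Ye \cite{ay13}
showed that the second hypothesis is superfluous in general position. Their result was
then extended as follows.

\begin{thm}[Alfakih and Nguyen \cite{an13}] \label{thman}
Let $(G,p)$ be an $r$-dimensional framework on $n \geq r+2$ nodes in $\Rs^r$, and assume the
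following.
\begin{enumerate}
\item $(G,p)$ has a positive semidefinite stress matrix of rank $n-r-1$.
\item The points of each node and its neighbors affinely span $\Rs^r$.
\end{enumerate}
Then $(G,p)$ is universally rigid.
\end{thm}

The exact obstruction, in the presence of a stress matrix of maximum rank, was found later.

\begin{thm}[Connelly, Gortler and Theran \cite{cgt18}] \label{thmcgt}
Let $(G,p)$ be an $r$-dimensional framework on $n$ nodes in $\Rs^r$ with a stress matrix of rank
$n-r-1$. Then $(G,p)$ has a conic at infinity if and only if it is ruled.
\end{thm}

A positive semidefinite stress matrix of rank $n-r-1$ implies dimensional rigidity, but not
conversely, and both theorems become false if the hypothesis on the stress matrix is replaced by
dimensional rigidity. This is shown by a planar ladder of Connelly and Gortler \cite{cg15}, see
Example \ref{exladder}. The conic of that ladder, however, disappears after a projective
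transformation. In contrast, all projective images of a ruled framework have a conic at infinity.
This leads to the following question, which goes back to \cite{cgt18} and which we state in our
own words.

\begin{que} \label{que}
Suppose that $(G,p)$ is dimensionally rigid and that every projective image of $(G,p)$ has a
conic at infinity. Must $(G,p)$ be ruled?
\end{que}

In algebraic terms, one asks whether the union of the edge lines lies on a quadric as soon as its
general hyperplane section does. This is a version of the lifting problem for projective curves,
studied by Laudal \cite{lau78}, in which irreducibility is replaced by dimensional rigidity.

In this paper, we show that the answer to Question \ref{que} is negative in every dimension
$r \geq 5$, and that the number of conics that survive in each projective image can grow linearly
with $r$. We make no claim of a counterexample for $r \leq 4$. In the other direction, we show that
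a weak form of Condition 2 of Theorem \ref{thman}, with no assumption on stresses, rules out conics
at infinity in almost all projective images.

Our theorems are stated in Section \ref{secmain}. Section \ref{secpre} translates the above notions
into homogeneous coordinates. The counterexamples are built and analyzed in Section \ref{seccon},
and spanning neighborhoods are treated in Section \ref{secspan}. The proofs of the theorems are
completed in Section \ref{secproof}.

\subsection{Notation}

The set of neighbors of a node $v$ is $N(v)$. We write $u \simeq v$ if $u=v$ or $\{u,v\} \in E$.
A clique is a set of pairwise adjacent nodes. For $p \in \Rs^r$, $(p,1)$ is the vector of
$\Rs^{r+1}$ obtained by appending the coordinate 1. All vector spaces are real and finite-dimensional,
and $U^*$ is the dual of $U$. The standard inner product is written with a dot, and
$\varepsilon_1,\ldots,\varepsilon_k$ is the standard basis of $\Rs^k$. In Section \ref{seccon},
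whenever the letters $i$, $j$ and $m$ occur together, $(i,j,m)$ is a permutation of $(1,2,3)$.

\section{Main Results} \label{secmain}

Our first theorem answers Question \ref{que}.

\begin{thm} \label{thmmain}
Let $r \geq 5$ and $k=\lfloor (r+1)/6 \rfloor$. There exists an $r$-dimensional framework $(G,p)$
in $\Rs^r$ on $r+1+6k$ nodes, placed at distinct rational points, with the following three properties.
\begin{enumerate}
\item $(G,p)$ is not ruled.
\item Every projective image of $(G,p)$, including $(G,p)$ itself, is dimensionally rigid.
\item Every projective image $(G,\tilde{p})$ of $(G,p)$ satisfies $\dim \Cs(G,\tilde{p}) \geq k$.
\end{enumerate}
\end{thm}

\begin{cor} \label{cormain}
For every $r \geq 5$, there exists a non-ruled, dimensionally rigid, $r$-dimensional framework in
$\Rs^r$ none of whose projective images is universally rigid. Moreover, each of these images has a
continuous affine flex, and it still has one after any set of fewer than $\lfloor (r+1)/6 \rfloor$
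edges is added.
\end{cor}

Our second theorem gives a condition, valid in all dimensions, under which the conics can be removed.

\begin{thm} \label{thmspan}
Let $(G,p)$ be an $r$-dimensional framework in $\Rs^r$, and suppose that there are nodes
$v_1,\ldots,v_r$ with the following two properties.
\begin{enumerate}
\item The points $p^{v_1},\ldots,p^{v_r}$ are affinely independent.
\item For each $i$, the set $\{p^{v_1},\ldots,p^{v_i}\} \cup \{p^u : u \in N(v_i)\}$ affinely spans
$\Rs^r$.
\end{enumerate}
Then, for all matrices $T$ outside a proper algebraic set, the projective image of $(G,p)$ under $T$
is defined and has no conic at infinity.
\end{thm}

The hypothesis of Theorem \ref{thmspan} holds whenever Condition 2 of Theorem \ref{thman} does. This
gives the following result.

\begin{cor} \label{corspan}
Let $(G,p)$ be a dimensionally rigid framework on $n \geq r+2$ nodes in general position in $\Rs^r$.
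Then almost every projective image of $(G,p)$ has no affine flex.
\end{cor}

These four statements are proved in Section \ref{secproof}. The next example shows that the exceptional
set in Theorem \ref{thmspan} may contain the identity matrix, even for a dimensionally rigid framework.
It also explains why Property 2 of Theorem \ref{thmmain} will be proved directly for each projective image.

\begin{exa} \label{exladder}
The following ladder is a version of an example in \cite{cg15}. Place nodes $1,2,3$ at $(0,0)$, $(1,0)$,
$(2,0)$, and nodes $4,5,6$ at $(0,1)$, $(1,1)$, $(2,1)$. Let $\{1,2,3\}$ and $\{4,5,6\}$ be cliques, and
add the rungs $\{1,4\}$, $\{2,5\}$ and $\{3,6\}$.

In an equivalent framework, both cliques remain collinear. Hence the middle rung vector is the average
of the other two. All three are unit vectors, so they are equal, and the ladder is dimensionally rigid.
Each node and its neighbors span the plane. The ladder is not ruled, since the only conic that contains
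both rails is their union. Still, turning all rungs to the direction $(-\sin\theta,\cos\theta)$, with
$0<\theta<\pi/2$, gives an affine flex.

Now apply the projective map $(s,t) \mapsto (s,t)/(1+s)$. The rungs get lengths $1$, $1/2$ and $1/3$. In
any equivalent framework, the middle rung vector is $1/4$ of the first plus $3/4$ of the last. Equality
holds in the triangle inequality, so the three rungs point in the same direction and the equivalent
framework is an affine image. As there are now three edge directions, there is no conic at infinity.
Thus this image of the ladder is universally rigid, by Lemma \ref{lemflex} below.

Finally, add a node 7 at $(1,1/2)$, adjacent to nodes 1 and 6 only. In the projective image, node 7 lies
on the segment between its two neighbors, so that image remains universally rigid. In the original
position, the above flex reduces the squared distance between nodes 1 and 6 from $5$ to $5-4\sin\theta$,
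and node 7 can then leave the plane. Hence dimensional rigidity need not pass to projective images
(compare the discussion of projective invariance in \cite{cg15}).
\end{exa}

\section{Preliminaries} \label{secpre}

We first recall the standard relation between conics at infinity and affine flexes, see \cite{con05}.

\begin{lem} \label{lemflex}
An $r$-dimensional framework $(G,p)$ in $\Rs^r$ has an affine flex if and only if $\Cs(G,p) \neq \{0\}$.
In this case it has a continuous affine flex in $\Rs^r$.
\end{lem}

\begin{proof}
Let $q^v=Ap^v+b$ for all $v$. Then $(G,q)$ is equivalent to $(G,p)$ if and only if $A^TA-I \in \Cs(G,p)$.
Since $p$ affinely spans $\Rs^r$, it is congruent to $(G,p)$ if and only if $A^TA=I$. Given a non-zero
$\Phi \in \Cs(G,p)$, the matrices $A_t=(I+t\Phi)^{1/2}$, for small $t$, define a continuous affine flex.
\end{proof}

\subsection{Homogeneous Coordinates}

Let $U$ be a vector space and let $x: V \to U$ be any map. For a non-zero $\ell \in U^*$ and an edge
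$\{u,v\}$, put
\[
w^{uv}(\ell) = \ell(x(v))\, x(u) - \ell(x(u))\, x(v) \in \ker \ell .
\]
We denote by $\Cs(x,\ell)$ the space of quadratic forms on $\ker \ell$ that vanish at $w^{uv}(\ell)$ for
each $\{u,v\} \in E$.

We call $x$ a {\em lift} of a framework $(G,p)$ in $\Rs^r$ if there is an isomorphism $R: U \to \Rs^{r+1}$
such that $Rx(v)$ is a non-zero multiple of $(p^v,1)$ for each $v$. If $\ell$ is the last coordinate of $R$,
this means that
\begin{equation} \label{eqlift}
R\,x(v) = \ell(x(v)) \, (p^v,1) \quad \text{and} \quad \ell(x(v)) \neq 0 \quad \text{for each } v \in V.
\end{equation}
Replacing $R$ by $TR$ shows that a lift of $(G,p)$ is also a lift of each of its projective images.

\begin{lem} \label{lemhom}
Let $x$ be a lift of $(G,p)$, with $R$ and $\ell$ as in (\ref{eqlift}).
\begin{enumerate}
\item $(G,p)$ is ruled if and only if there is a non-zero symmetric bilinear form $B$ on $U$ such that
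$B(x(u),x(v))=0$ whenever $u \simeq v$.
\item $\dim \Cs(G,p) = \dim \Cs(x,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Homogenizing and composing with $R$ identifies the polynomials of degree at most two on $\Rs^r$ with the
quadratic forms on $U$. A polynomial vanishes on $[p^u,p^v]$ exactly when the corresponding form vanishes
on the span of $x(u)$ and $x(v)$. This proves the first statement.

Next, $R$ maps $\ker\ell$ isomorphically onto $\Rs^r \times \{0\}$, and it maps $w^{uv}(\ell)$ to
$\ell(x(u))\,\ell(x(v))\,(p^u-p^v,0)$. This proves the second statement.
\end{proof}

\section{A Family of Non-Ruled Frameworks} \label{seccon}

In this section, $r \geq 5$ and $r+1=6k+s$ with $0 \leq s \leq 5$. Let $U$ be the space of dimension $r+1$
with basis
\[
e_{ij}^{\alpha} \quad (i,j \in \{1,2,3\},\; i \neq j,\; 1 \leq \alpha \leq k), \qquad
f^{\gamma} \quad (1 \leq \gamma \leq s).
\]
The graph $G$ has $12k+s$ nodes $a_{ij}^{\alpha}$, $b_{ij}^{\alpha}$ and $c^{\gamma}$, with the same ranges
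of indices. To each node $v$ we attach a vector $x(v) \in U$ and an auxiliary vector $h(v) \in \Rs^k$:
\[
\begin{array}{lll}
x(a_{ij}^{\alpha}) = e_{ij}^{\alpha}, \quad &
x(b_{ij}^{\alpha}) = e_{ij}^{\alpha}+e_{jm}^{\alpha}+e_{mj}^{\alpha}, \quad &
x(c^{\gamma}) = f^{\gamma}, \\[4pt]
h(a_{ij}^{\alpha}) = 0, & h(b_{ij}^{\alpha}) = \varepsilon_{\alpha}, & h(c^{\gamma}) = 0 .
\end{array}
\]
Two distinct nodes are adjacent in exactly the following cases, whatever their upper indices.
\begin{enumerate}
\item[(E1)] They are $a_{ij}^{\alpha}$ and $a_{i'j'}^{\beta}$, where $i=i'$ or $j=j'$.
\item[(E2)] They are $a_{ij}^{\alpha}$ and $b_{i'j'}^{\beta}$, where $i=i'$.
\item[(E3)] They are $a_{ij}^{\alpha}$ and $c^{\gamma}$, where $i \neq 1$.
\item[(E4)] Each of them is of type $b$ or $c$.
\end{enumerate}
The graph $G$ is connected by (E2) and (E4).

Let $\sigma \in U^*$ be the sum of the coordinates. Fix an order of the basis, and let $p^v \in \Rs^r$ consist
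of the first $r$ coordinates of $x(v)/\sigma(x(v))$. Then $x$ is a lift of $(G,p)$. The nodes of types $a$
and $c$ are the vertices of an $r$-simplex, and the nodes of type $b$ are the centroids of distinct triangles
of this simplex. Hence $(G,p)$ is $r$-dimensional, and its points are distinct and rational.

\begin{exa}
Let $r=5$, so that $k=1$ and $s=0$. The six nodes $a_{ij}$ are the vertices of a 5-simplex, and $b_{ij}$ is
the centroid of $a_{ij}$, $a_{jm}$ and $a_{mj}$. The edges of type (E1) form the hexagon
$a_{12}\,a_{13}\,a_{23}\,a_{21}\,a_{31}\,a_{32}$. Each $a_{ij}$ is also joined to $b_{ij}$ and $b_{im}$, and
the six centroids form a clique. Thus $G$ has 12 nodes and $6+12+15=33$ edges.
\end{exa}

\subsection{Products of Linear Functions with $h$}

The map $h$ is not a linear function of $x$. Nevertheless, along the edges of $G$, its product with any linear
function is bilinear. This is the source of the conics at infinity.

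For $t=1,2,3$, define linear maps $\pi_t: U \to U$ and $\rho_t: U \to \Rs^k$ by
\[
\pi_t\, e_{ij}^{\alpha} = \delta_{tj}\, e_{ij}^{\alpha}, \quad
\pi_t f^{\gamma} = \delta_{t1} f^{\gamma}, \qquad
\rho_t\, e_{ij}^{\alpha} = \delta_{ti}\, \varepsilon_{\alpha}, \quad
\rho_t f^{\gamma} = 0,
\]
where $\delta$ is the Kronecker symbol. Note that $\pi_1+\pi_2+\pi_3$ is the identity. For $\varphi \in U^*$
and $\eta \in \Rs^k$, define a bilinear form on $U$, not necessarily symmetric, by
\[
B_{\varphi,\eta}(z,z') = \sum_{t=1}^3 \varphi(\pi_t z)\; (\eta \cdot \rho_t z').
\]

\begin{lem} \label{lemprod}
If $u \simeq v$, then $B_{\varphi,\eta}(x(u),x(v)) = \varphi(x(u))\,(\eta \cdot h(v))$.
\end{lem}

\begin{proof}
It is enough to show that, for each $t$, either $\pi_t x(u)=0$ or $\rho_t x(v)=h(v)$.

If $v$ is of type $c$, the second equality holds for all $t$. The same is true if $v$ is of type $b$, because
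the three terms of $x(v)$ have first indices 1, 2 and 3 in some order.

If $v=a_{ij}^{\alpha}$, the second equality holds for $t \neq i$. So it remains to check that $\pi_i x(u)=0$.
If $u=a_{i'j'}^{\beta}$, then $i'=i$ or $j'=j$, and in both cases $j' \neq i$. If $u$ is of type $b$, then its
first index is $i$, so no term of $x(u)$ has second index $i$. If $u$ is of type $c$, then $i \neq 1$. In all
three cases $\pi_i x(u)=0$.
\end{proof}

\subsection{Linear and Bilinear Relations}

The following identities hold for each upper index $\alpha$, which we omit:
\begin{eqnarray}
x(b_{ij})-x(b_{im}) &=& e_{ij}-e_{im} \;=\; x(a_{ij})-x(a_{im}), \label{eqrel1} \\
x(b_{im})-x(b_{jm}) &=& e_{mj}-e_{mi} \;=\; x(b_{mj})-x(b_{mi}). \label{eqrel2}
\end{eqnarray}
In each of them, the four nodes involved form a clique.

Call a scalar or vector valued function $y$ on $V$ {\em clique-linear} if $\sum_v \mu_v\, y(v)=0$ for every
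$\mu \in \Rs^V$ that is supported on a clique and satisfies $\sum_v \mu_v\, x(v)=0$.

\begin{lem} \label{lemlin}
Let $y: V \to \Rs$ be clique-linear. Then there are $\varphi \in U^*$ and $\eta \in \Rs^k$ such that
$y(v)=\varphi(x(v))+\eta \cdot h(v)$ for all $v$.
\end{lem}

\begin{proof}
The vectors of the nodes of types $a$ and $c$ form a basis of $U$. After subtracting a suitable function
$\varphi(x(v))$, which is clique-linear, we may assume that $y$ vanishes on these nodes. Fix $\alpha$.
By (\ref{eqrel1}), $y(b_{ij}^{\alpha})=y(b_{im}^{\alpha})$. Denote this common value by $y_i$.
By (\ref{eqrel2}), $y_i-y_j=y_m-y_m=0$. Hence $y$ takes a single value $\eta_{\alpha}$ on the six nodes
$b_{ij}^{\alpha}$, and so $y(v)=\eta \cdot h(v)$ for all $v$.
\end{proof}

The next lemma says that, unlike the products in Lemma \ref{lemprod}, products of $h$ with itself are never
bilinear in $x$ along the edges.

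\begin{lem} \label{lembil}
Let $B$ be a bilinear form on $U$ and let $\Gamma$ be a $k \times k$ matrix. Suppose that
\begin{equation} \label{eqbil}
B(x(u),x(v)) = h(u)^T \Gamma\, h(v) \quad \text{for all ordered pairs } (u,v) \text{ with } u \simeq v .
\end{equation}
Then $B=0$ and $\Gamma=0$.
\end{lem}

\begin{proof}
Fix $\alpha$ and $\beta$, possibly equal, and write $[ij|i'j']=B(e_{ij}^{\alpha},e_{i'j'}^{\beta})$.
Applying (\ref{eqbil}) to nodes of type $a$, we get
\begin{equation} \label{eqz1}
[ij|ij]=[ij|im]=[ij|mj]=0
\end{equation}
for each permutation $(i,j,m)$. The pairs $(a_{ij}^{\alpha},b_{ij}^{\beta})$ and
$(b_{ij}^{\alpha},a_{ij}^{\beta})$ give
\[
[ij|ij]+[ij|jm]+[ij|mj]=0 \quad \text{and} \quad [ij|ij]+[jm|ij]+[mj|ij]=0 .
\]
Hence $[ij|jm]=[jm|ij]=0$. Renaming the indices in the second expression, we have
\begin{equation} \label{eqz2}
[ij|jm]=[ij|mi]=0
\end{equation}
for each permutation $(i,j,m)$.

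All nodes of type $b$ are adjacent, and $h(b_{ij}^{\alpha})=h(b_{im}^{\alpha})$. Thus (\ref{eqbil}) and
(\ref{eqrel1}) give
\[
0 = B(e_{ij}^{\alpha}-e_{im}^{\alpha},\; e_{ji}^{\beta}-e_{jm}^{\beta})
  = [ij|ji]-[ij|jm]-[im|ji]+[im|jm].
\]
The second and third terms vanish by (\ref{eqz2}), and the fourth vanishes by (\ref{eqz1}). Hence $[ij|ji]=0$.
This accounts for all six values of $i'j'$, so $B$ vanishes on the span of the vectors $e_{ij}^{\alpha}$.

Now consider a node $c^{\gamma}$. The vectors $x(u)$ with $u \simeq c^{\gamma}$ include all $f^{\gamma'}$, all
$e_{ij}^{\alpha}$ with $i \neq 1$, and all
$x(b_{1j}^{\alpha})=e_{1j}^{\alpha}+e_{23}^{\alpha}+e_{32}^{\alpha}$. So they span $U$. Since
$h(c^{\gamma})=0$, it follows that $B(f^{\gamma},\cdot)=B(\cdot,f^{\gamma})=0$. Therefore $B=0$.
Finally, $\Gamma_{\alpha\beta}=B(x(b_{12}^{\alpha}),x(b_{12}^{\beta}))=0$.
\end{proof}

\section{Frameworks with Spanning Neighborhoods} \label{secspan}

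In the proof of Theorem \ref{thman} in \cite{an13}, each spanning neighborhood forces one row of a matrix
describing the affine flex to vanish. That argument relies on a stress matrix of maximum rank. We also proceed
one node at a time, but in place of a stress matrix we let the hyperplane at infinity approach the node.

\begin{lem} \label{lemspan}
Let $U$ have dimension $r+1 \geq 1$, and let $x: V \to U$ be any map. Suppose that there are nodes
$v_1,\ldots,v_r$ such that $x(v_1),\ldots,x(v_r)$ are linearly independent and, for each $i$, the set
$\{x(v_1),\ldots,x(v_i)\} \cup \{x(u): u \in N(v_i)\}$ spans $U$. Then $\Cs(x,\ell)=\{0\}$ for all $\ell$
outside a proper algebraic subset of $U^*$.
\end{lem}

\begin{proof}
Let $M(\ell)$ be the linear map that evaluates a quadratic form on $U$ at all the vectors $w^{uv}(\ell)$.
Its entries are polynomials in $\ell$. For $\ell \neq 0$, it factors through the restriction to $\ker\ell$,
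so its rank is $\binom{r+1}{2}-\dim \Cs(x,\ell)$. By considering minors, it is therefore enough to find one
non-zero $\ell$ with $\Cs(x,\ell)=\{0\}$.

We use induction on $r$. If $r=0$, then $\ker \ell=\{0\}$ and there is nothing to prove. Let $r \geq 1$ and
$a=x(v_1)$. Let $\bar{x}$ be the composition of $x$ with the quotient map from $U$ onto $\bar{U}=U/\Rs a$.
Then $\bar{x}$ and $v_2,\ldots,v_r$ satisfy the hypothesis of the lemma. Hence we can choose a non-zero
$\bar{\ell} \in \bar{U}^*$ such that $\Cs(\bar{x},\bar{\ell})=\{0\}$, and such that
$\bar{\ell}(\bar{x}(u)) \neq 0$ whenever $\bar{x}(u) \neq 0$.

Let $\ell_0 \in U^*$ be the pullback of $\bar{\ell}$, so that $\ell_0(a)=0$. Choose $\ell' \in U^*$ with
$\ell'(a)=1$, and then $o \in U$ with $\ell_0(o)=1$ and $\ell'(o)=0$. Put $\ell_t=\ell_0+t\ell'$. Then
$\ell_t(a)=t$ and $U=\ker\ell_t \oplus \Rs o$ for all $t$.

Suppose, for a contradiction, that $\Cs(x,\ell_t) \neq \{0\}$ for all $t>0$. Fix a norm on the space of
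bilinear forms on $U$. For each $t>0$, there is a symmetric bilinear form $B_t$ of norm one such that
\[
B_t(o,\cdot)=0 \quad \text{and} \quad B_t(w^{uv}(\ell_t),w^{uv}(\ell_t))=0
\quad \text{for each } \{u,v\} \in E.
\]
Along some sequence $t \to 0$, the forms $B_t$ converge to a form $B$ of norm one. Since $B(o,\cdot)=0$, the
restriction of $B$ to $\ker\ell_0$ is non-zero. By continuity, it defines an element of $\Cs(x,\ell_0)$.

Let $N'=\{u \in N(v_1): \bar{x}(u) \neq 0\}$. The vectors $x(u)$ with $u \in N'$, together with $a$, span $U$.
In particular, $N'$ is not empty. For $u \in N'$ and small $t \geq 0$, put $z_t^u=x(u)/\ell_t(x(u))$. The
vector $w^{v_1u}(\ell_t)$ is a non-zero multiple of $a-tz_t^u$. Hence
\begin{equation} \label{eqexp}
B_t(a,a)-2t\,B_t(a,z_t^u)+t^2 B_t(z_t^u,z_t^u)=0 .
\end{equation}
In the limit we get $B(a,a)=0$. Now subtract the equations (\ref{eqexp}) for two nodes $u,u' \in N'$, divide by
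$2t$, and pass to the limit. This gives $B(a,z_0^u-z_0^{u'})=0$.

The vectors $a$ and $z_0^u$ span $U$, while $\ell_0(a)=0$ and $\ell_0(z_0^u)=1$. Thus $a$ and the differences
$z_0^u-z_0^{u'}$ span $\ker\ell_0$. So $B(a,\cdot)$ vanishes on $\ker\ell_0$, and $B$ induces a non-zero
quadratic form on $\ker\ell_0/\Rs a=\ker\bar{\ell}$. This form vanishes at the images of the vectors
$w^{uv}(\ell_0)$, i.e., it belongs to $\Cs(\bar{x},\bar{\ell})$. This contradicts the choice of $\bar{\ell}$.
\end{proof}

\section{Proofs of the Main Results} \label{secproof}

\begin{proof}[\bf Proof of Theorem \ref{thmmain}]
Let $(G,p)$, $x$ and $h$ be as in Section \ref{seccon}. The number of nodes is $12k+s=r+1+6k$. Property 1
follows from the first part of Lemma \ref{lemhom} and from Lemma \ref{lembil} with $\Gamma=0$.

Let $(G,\tilde{p})$ be any projective image of $(G,p)$. Then $x$ is a lift of $(G,\tilde{p})$. Let $R$ and $\ell$
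be as in (\ref{eqlift}) for $\tilde{p}$, let $P: U \to \Rs^r$ consist of the first $r$ coordinates of $R$, and
put $\lambda_v=\ell(x(v))$. Thus
\[
\lambda_v \neq 0 \quad \text{and} \quad Px(v)=\lambda_v\,\tilde{p}^v \quad \text{for each } v \in V.
\]

We prove Property 3 first. For $\eta \in \Rs^k$, consider the quadratic form $Q_{\eta}(z)=B_{\ell,\eta}(z,z)$,
and put $\theta_v=\eta \cdot h(v)$. By Lemma \ref{lemprod}, $B_{\ell,\eta}(x(u),x(v))=\lambda_u\theta_v$
whenever $u \simeq v$. Hence, for each edge $\{u,v\}$,
\[
Q_{\eta}(w^{uv}(\ell)) = \lambda_v^2\lambda_u\theta_u
 - \lambda_u\lambda_v(\lambda_u\theta_v+\lambda_v\theta_u) + \lambda_u^2\lambda_v\theta_v = 0 .
\]
So restricting $Q_{\eta}$ to $\ker\ell$ defines a linear map from $\Rs^k$ to $\Cs(x,\ell)$.

Suppose that $\eta$ lies in the kernel of this map. Then $Q_{\eta}=\ell\,\psi$ for some $\psi \in U^*$.
Evaluating at $x(v)$ and dividing by $\lambda_v$, we get $\psi(x(v))=\eta \cdot h(v)$ for all $v$. The nodes of
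types $a$ and $c$ give $\psi=0$, and the nodes of type $b$ then give $\eta=0$. Thus the map is injective, and
Property 3 follows from the second part of Lemma \ref{lemhom}.

To prove Property 2, let $(G,q)$ be a framework in $\Rs^{r'}$ that is equivalent to $(G,\tilde{p})$. We will
show that $q$ is an affine image of $\tilde{p}$.

Put $y(v)=\lambda_v q^v$. We claim that $y$ is clique-linear. Let $\mu$ be supported on a clique $K$, with
$\sum_v \mu_v\, x(v)=0$, and put $\nu_v=\mu_v\lambda_v$. Applying $\ell$ and $P$, we get $\sum_v \nu_v=0$ and
$\sum_v \nu_v\,\tilde{p}^v=0$. The distances within $K$ are the same in $q$ and $\tilde{p}$. Therefore
\[
\Big\| \sum_{v \in K} \nu_v\, q^v \Big\|^2
= -\frac{1}{2}\sum_{u,v \in K} \nu_u\nu_v\,\|q^u-q^v\|^2
= \Big\| \sum_{v \in K} \nu_v\, \tilde{p}^v \Big\|^2 = 0,
\]
which proves the claim. By Lemma \ref{lemlin}, applied to each coordinate, there are linear maps
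$A: U \to \Rs^{r'}$ and $H: \Rs^k \to \Rs^{r'}$ such that
\begin{equation} \label{eqy}
y(v)=Ax(v)+Hh(v) \quad \text{for each } v \in V.
\end{equation}

Next we show that $H=0$. The first step adapts the device used in \cite{cgt18} to pass from a conic at infinity
to a quadric. Put $g(v)=\frac{1}{2}\lambda_v(\|q^v\|^2-\|\tilde{p}^v\|^2)$. For $u \simeq v$, the equality
$\|q^u-q^v\|^2=\|\tilde{p}^u-\tilde{p}^v\|^2$ can be written as
\begin{equation} \label{eqg}
y(u)\cdot y(v) - Px(u)\cdot Px(v) = \lambda_u\, g(v)+\lambda_v\, g(u).
\end{equation}
Let $\mu$ and $K$ be as above, and fix $u \in K$. Multiply (\ref{eqg}) by $\mu_v$ and sum over $v \in K$. The
sums $\sum_v \mu_v\, y(v)$, $\sum_v \mu_v\, x(v)$ and $\sum_v \mu_v\lambda_v$ all vanish, so we are left with
$\lambda_u \sum_v \mu_v\, g(v)=0$. Hence $g$ is clique-linear, and by Lemma \ref{lemlin},
\begin{equation} \label{eqg2}
g(v)=\varphi(x(v))+\zeta \cdot h(v) \quad \text{for each } v \in V,
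\end{equation}
where $\varphi \in U^*$ and $\zeta \in \Rs^k$.

Substituting (\ref{eqy}) and (\ref{eqg2}) into (\ref{eqg}), we get, for $u \simeq v$,
\[
h(u)^T H^T H\, h(v) = B_0(x(u),x(v))
 + \sum_{\alpha=1}^k \Big( \psi_{\alpha}(x(u))\,(\varepsilon_{\alpha}\cdot h(v))
                         + \psi_{\alpha}(x(v))\,(\varepsilon_{\alpha}\cdot h(u)) \Big),
\]
where
\begin{eqnarray*}
B_0(z,z') &=& Pz \cdot Pz' - Az \cdot Az' + \ell(z)\varphi(z')+\varphi(z)\ell(z'), \\
\psi_{\alpha}(z) &=& \zeta_{\alpha}\,\ell(z) - Az \cdot H\varepsilon_{\alpha}.
\end{eqnarray*}
By Lemma \ref{lemprod}, the right-hand side equals $B(x(u),x(v))$ for the bilinear form
\[
B(z,z') = B_0(z,z') + \sum_{\alpha=1}^k
 \Big( B_{\psi_{\alpha},\varepsilon_{\alpha}}(z,z') + B_{\psi_{\alpha},\varepsilon_{\alpha}}(z',z) \Big).
\]
Lemma \ref{lembil} now gives $H^TH=0$, and so $H=0$. Consequently,
\[
q^v = \lambda_v^{-1} Ax(v) = AR^{-1}(\tilde{p}^v,1) \quad \text{for each } v \in V.
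\]
Thus $q$ is an affine image of $\tilde{p}$, and its affine span has dimension at most $r$. This proves
Property 2.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cormain}]
Take the framework of Theorem \ref{thmmain}, and let $(G,\tilde{p})$ be any of its projective images. Each added
edge imposes one linear equation on $\Cs(G,\tilde{p})$. So a conic at infinity remains after fewer than $k$ edges
are added, and Lemma \ref{lemflex} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmspan}]
The vectors $x(v)=(p^v,1)$ in $U=\Rs^{r+1}$ satisfy the hypothesis of Lemma \ref{lemspan}. Let $\ell$ be the
functional given by the last row of $T$. For $T$ outside a proper algebraic set, we have $\det T \neq 0$,
$\ell(x(v)) \neq 0$ for all $v$, and $\Cs(x,\ell)=\{0\}$. The projective image under such a $T$ satisfies
(\ref{eqlift}) with $R=T$. By Lemma \ref{lemhom}, it has no conic at infinity.
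\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corspan}]
Suppose that some node $v$ has at most $r-1$ neighbors. By general position, $p^v$ does not lie in the affine
span of $\{p^u: u \in N(v)\}$. Let $o$ be the orthogonal projection of $p^v$ onto this span. Define points in
$\Rs^{r+1}$ by $q^v=(o,\|p^v-o\|)$, and $q^u=(p^u,0)$ for $u \neq v$. Then $(G,q)$ is equivalent to $(G,p)$.
The $n-1 \geq r+1$ points $p^u$ with $u \neq v$ affinely span $\Rs^r$, so $(G,q)$ is $(r+1)$-dimensional. This
contradicts dimensional rigidity.

Hence every node has at least $r$ neighbors. By general position, any $r$ distinct nodes then satisfy the
hypothesis of Theorem \ref{thmspan}. The corollary follows from that theorem and Lemma \ref{lemflex}.
\end{proof}

\end{document}
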